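\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of Panin's theorem on principal $G$-bundles
over semi-local rings of smooth varieties over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\OO$ be the semi-local ring of finitely many closed points on a
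smooth variety over a finite field, and let $G$ be a semi-simple
$\OO$-group scheme. Panin proved that every generically trivial
principal $G$-bundle over $\OO$ is the value at $t=0$ of a bundle over
$\OO[t]$ which becomes trivial after inverting a monic polynomial.
This is the geometric half of the Grothendieck--Serre conjecture over
finite fields. We give a short proof. The relative curve it requires
is cut out by one explicit system of equations in the product of the
affine line with a scheme of group isomorphisms. Elementary
fibrations, nice triples, Bertini theorems and point counts are not
needed.
\end{abstract}

\section{Introduction}

A group scheme is called semi-simple (respectively, reductive) when it
is smooth and affine and its geometric fibres are connected
semi-simple (respectively, reductive) groups. Grothendieck and Serre
conjectured that a principal bundle under a reductive group scheme
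over a regular local ring is trivial as soon as it is trivial over the
fraction field. This was proved by Fedorov and Panin \cite{FP} for
rings containing an infinite field, and by Panin \cite{Pan3} for rings
containing a finite field. The geometric half of the second proof is
the following result. It is \cite[Thm.~1.1]{Pan1}, where $G$ is also
assumed to be simply connected.

\begin{thm}\label{Main}
Let $X$ be a smooth irreducible affine variety over a finite field
$k$, let $\OO$ be its semi-local ring at closed points
$x_1,\dots,x_n$, and let $K$ be the fraction field of $\OO$. Suppose
that $G$ is a semi-simple $\OO$-group scheme and that $\mathcal G$ is
a principal $G$-bundle over $\OO$ which becomes trivial over $K$. Then
one can find a principal $G$-bundle $\mathcal G_t$ over $\OO[t]$ and a
monic polynomial $h\in\OO[t]$ such that
\begin{itemize}
\item[\rm(i)] the restriction of $\mathcal G_t$ to $\OO[t]_h$ is
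trivial;
\item[\rm(ii)] the restriction of $\mathcal G_t$ to $t=0$ is
isomorphic to $\mathcal G$.
\end{itemize}
\end{thm}

The other half is a study of bundles on the projective line (see
\cite[\S3]{CF} for its present form), which deduces from (i) and (ii)
that $\mathcal G$ is trivial. We use neither that half nor any known
case of the conjecture.

Put $U=\Spec\OO$, and let $f\ne0$ be a function such that $\mathcal G$
is trivial where $f$ is invertible. The proof in \cite{Pan1}, which
builds on \cite{PSV}, was reworked in \cite{Pan2} and streamlined and
generalized in \cite{Ces1,Ces2,Ces3,CF}. Liu's recent proof of the
unramified case of the conjecture \cite{Liu} starts from a family of
bundles constructed in \cite{CF}. The proofs of Theorem \ref{Main}
that we know consist of four constructions, followed by a gluing.
\begin{itemize}
\item[(1)] A neighborhood of the points $x_i$ is fibred into smooth
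curves so that $\{f=0\}$ is finite over the base
(\cite[Prop.~2.3]{Pan1}, \cite[Prop.~4.1]{Ces1}). This rests on a
Bertini theorem over finite fields \cite{Poo,Ga}; one may also use the
presentation lemma of \cite{HK}. Base change gives a curve over $U$.
\item[(2)] This curve carries two group schemes, one coming from $X$
and one from $U$. A compactification and a second use of a Bertini
theorem give a finite \'etale cover on which they are isomorphic
(\cite[Prop.~5.1]{Pan1}, \cite[Prop.~6.2.5]{Ces2}).
\item[(3)] A further cover ensures that the closed fibres of $\{f=0\}$
have no more points of any given degree than the affine line
(\cite[Lemma~5.3]{Pan1}, \cite[\S3]{Ces3}, \cite[\S3]{GP}).
\item[(4)] An \'etale map to $\Aff^1_U$ which embeds $\{f=0\}$ is
constructed (\cite[Thm.~3.4]{Pan1}, \cite[\S3]{Ces3}).
\end{itemize}

We replace these constructions by one. Before choosing any curve, we
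pass to the scheme $Y$ of all isomorphisms between the two group
schemes over $U\times X$, on which they are isomorphic by definition.
As a $U$-scheme, $Y$ is a twisted form of a $k$-variety, so its
behaviour at infinity is under control. We then cut out a curve in
$Y\times\Aff^1$ by equations of the shape
\[
\text{\'etale coordinate on }Y\;=\;p\text{-th power},
\qquad p=\operatorname{char}k .
\]
Such a curve is \'etale over $\Aff^1_U$ whatever the right hand sides
are. We choose all but one of them to make $\{f=0\}$ finite over $U$,
and the last one to make it embed into $\Aff^1_U$.

Three ideas are borrowed. Adding $p$-th powers to \'etale coordinates
in order to gain finiteness goes back to Abhyankar, and Step (ii) of
Section \ref{SecProofCurve} is a relative version of Kedlaya's
argument in \cite[proof of Thm.~1]{Ke}; see also \cite[\S5]{Ach} and
\cite{Ga}. Twisting an equivariant compactification is the method of
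\cite[Prop.~5.1]{PSV}, where it is applied to the automorphism group;
we apply it to the total space of a torsor over $X$. Enlarging residue
fields to make room on the affine line is Panin's idea from (3), and
it is carried out in \cite[\S3]{Ces3} by adjoining a root of a monic
polynomial. We let the polynomial have multiple roots and take the
adjoined root itself as the coordinate on the line. This removes both
the counting in (3) and the construction (4).

The paper has the following plan. Section \ref{SecPairs} introduces
admissible pairs and states the geometric Theorem \ref{Curve}, which
is proved in Section \ref{SecProofCurve}. Section \ref{SecBasic} shows
that the scheme of isomorphisms gives an admissible pair. Section
\ref{SecMain} deduces Theorem \ref{Main}.

\section{Admissible pairs}\label{SecPairs}

From now on $k$, $X$ and $\OO$ are as in Theorem \ref{Main},
$U=\Spec\OO$, and $p$ is the characteristic of $k$. Unmarked products
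are taken over $k$. The letter $u$ always denotes a closed point of
$U$; its residue field $k(u)$ is finite. For a $U$-scheme $S$ we write
$S_u$ for the fibre over $u$, and $S_g$ for the open subscheme where a
function $g$ is invertible. We regard
$\Aff^N_U=\Spec\OO[y_1,\dots,y_N]$ as the chart $y_0=1$ of $\Pro^N_U$,
and denote its zero section by $\Delta:U\to\Aff^N_U$. A set of
negative dimension is empty.

\begin{defn}\label{DefPair}
An \emph{admissible pair} over $U$ of dimension $r\ge1$ is a pair of
closed subschemes $Z\subset Y\subset\Aff^N_U$ with the following
properties:
\begin{itemize}
\item[\rm(1)] $Y$ is smooth over $U$ of pure relative dimension $r$
and contains $\Delta(U)$;
\item[\rm(2)] $\Delta(u)\in Z$ and $\dim Z_u\le r-1$ for every $u$;
\item[\rm(3)] $Z=\bar Z\cap\Aff^N_U$ for a closed subscheme
$\bar Z\subset\Pro^N_U$ such that $\dim(\bar Z-Z)_u\le r-2$ for
every $u$.
\end{itemize}
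\end{defn}

\begin{thm}\label{Curve}
For every admissible pair $Z\subset Y$ over $U$ there is a locally
closed subscheme $C\subset Y\times\Aff^1$ such that the projection
$\sigma:C\to\Aff^1_U$ and the closed subscheme
$W=C\cap(Z\times\Aff^1)$ of $C$ have the following properties:
\begin{itemize}
\item[\rm(a)] $\sigma$ is \'etale, and $C$ contains
$\Delta(U)\times\{0\}$;
\item[\rm(b)] $W$ is finite over $U$;
\item[\rm(c)] $\sigma|_W:W\to\Aff^1_U$ is a closed embedding;
\item[\rm(d)] $\sigma^{-1}(\sigma(W))=W$ as schemes.
\end{itemize}
\end{thm}

\begin{rem}
Properties (a), (c) and (d) say that
\[
\xymatrix{
C-W\ar[rr]\ar[d] && C\ar[d]^{\sigma}\\
\Aff^1_U-\sigma(W)\ar[rr] && \Aff^1_U
}
\]
is an elementary distinguished square. Principal bundles can be glued
along it; see Lemma \ref{Glue}.
\end{rem}

\section{Proof of Theorem \ref{Curve}}\label{SecProofCurve}

We choose the equations of $C$ in three steps and then check the
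assertions.

\medskip
\emph{Step (i). Coordinates.}
Take a finite set $\Sigma$ of closed points of the schemes $Z_u$ which
contains every $\Delta(u)$ and meets every irreducible component of
every $Z_u$. Let $z\in\Sigma$, and let $\mathfrak m_z$ be its maximal
ideal in the coordinate ring of $Y$. The field $k(z)$ is finite, so
$\Omega_{k(z)/\OO}=0$ and the map
$\mathfrak m_z/\mathfrak m_z^2\to\Omega_{Y/U}\otimes k(z)$ is onto.
By the Chinese remainder theorem there are polynomials
$s_1,\dots,s_r\in\OO[y_1,\dots,y_N]$ whose differentials form a basis
of $\Omega_{Y/U}$ at every point of $\Sigma$. Dropping their constant
terms, we make them vanish on $\Delta(U)$.

The points of $Y$ at which the $ds_i$ do not form a basis make up a
closed set disjoint from $\Sigma$. Choose $g\in\OO[y_1,\dots,y_N]$
which vanishes on this set and has the value $1$ at every point of
$\Sigma$. Then
\begin{equation}\label{Basis}
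ds_1,\dots,ds_r\ \text{ is a basis of }\Omega_{Y/U}\text{ over }Y_g .
\end{equation}
The open set $Y_g$ contains the closed points of $\Delta(U)$, hence
all of $\Delta(U)$.

\medskip
\emph{Step (ii). The first $r-1$ equations.}
Consider the closed subset
\[
B=\bar Z-Z_g=(\bar Z-Z)\cup(Z\cap\{g=0\})
\]
of $\Pro^N_U$. The function $g$ does not vanish identically on any
irreducible component of $Z_u$. So Definition \ref{DefPair} gives
$\dim B_u\le r-2$ for every $u$.

The set $B$ is disjoint from $\Delta(U)$, which is the zero locus of
the ideal $I=(y_1,\dots,y_N)$ of $\OO[y_0,\dots,y_N]$. Hence, by
homogeneous prime avoidance \cite[Tag 00JS]{SP}, for any finite subset
of $B$ there is a form of positive degree in $I$ which vanishes at
none of its points. Choose such forms $A_1,\dots,A_{r-1}\in I$ one
after another, with $A_i$ vanishing at no generic point of a closed
fibre of $B\cap\{A_1=\dots=A_{i-1}=0\}$. Each choice lowers the
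dimension of every non-empty closed fibre. So all closed fibres of
$B\cap\{A_1=\dots=A_{r-1}=0\}$ are empty. The image of this set in $U$
is closed, and therefore
\begin{equation}\label{Empty}
B\cap\{A_1=\dots=A_{r-1}=0\}=\emptyset .
\end{equation}
Replacing each $A_i$ by a power, we arrange that
$p\deg A_i>\deg(g^ps_i)$. Put $a_i=A_i(1,y_1,\dots,y_N)$, and let
$F\subset Z_g$ be the closed subscheme given by
\[
g^ps_i=a_i^p\qquad(1\le i\le r-1).
\]

\emph{The scheme $F$ is finite over $U$.} Indeed, homogenize $g^ps_i$
to a form $S_i$ of degree $p\deg A_i$. This form is divisible by $y_0$
and vanishes at the zeros of $g$ in $\Aff^N_U$, so it vanishes at
every point of $B$. By (\ref{Empty}), the closed subscheme of $\bar Z$
given by the equations $S_i=A_i^p$ does not meet $B$. It thus lies in
$Z_g$ and coincides with $F$. So $F$ is both projective and affine
over $U$, hence finite.

In particular, $F$ is closed in $\Aff^N_U$ and has finitely many
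closed points. They lie over closed points of $U$ and have finite
residue fields. Those which belong to $\Delta(U)$ are the points
$\Delta(u)$.

\medskip
\emph{Step (iii). The last equation.}
To each $u$ and each $z\in F_u$ we attach a finite extension $L_z$ of
$k(z)$ and an element $\alpha_z\in L_z$ such that
\[
L_z=k(u)(\alpha_z).
\]
For $z=\Delta(u)$ take $L_z=k(u)$ and $\alpha_z=0$. For the other
points of $F_u$ take extensions whose degrees over $k(u)$ are pairwise
distinct and greater than $1$, and let $\alpha_z$ generate the cyclic
group $L_z^\times$. Let $m_z\in k(z)[t]$ be the minimal polynomial of
$\alpha_z$ over $k(z)$, and let $c_z\in k(z)$ be the $p$-th root of
$s_r(z)$. Let $e\ge1$ be a common multiple of the numbers $\deg m_z$.

The section $\Delta(U)$ and the closed points of $F$ outside it are
pairwise disjoint closed subschemes of $\Aff^N_U$. The Chinese
remainder theorem, applied to each coefficient, gives a polynomial
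$Q\in\OO[y_1,\dots,y_N][t]$, monic of degree $e$ in $t$, such that
\[
Q(0,t)=t^e\qquad\text{and}\qquad Q(z,t)=m_z(t)^{e/\deg m_z}+c_z
\]
for all closed points $z$ of $F$ outside $\Delta(U)$. The second
equality holds for $z=\Delta(u)$ as well, since there $m_z=t$ and
$c_z=0$. Thus
\begin{equation}\label{Fibre}
Q(z,t)^p-s_r(z)=m_z(t)^{pe/\deg m_z}
\quad\text{for every closed point }z\in F .
\end{equation}

Now define $C$ as the closed subscheme of $Y_g\times\Aff^1$ given by
the $r$ equations
\begin{equation}\label{Equations}
g^ps_1=a_1^p,\quad\dots,\quad g^ps_{r-1}=a_{r-1}^p,\qquad s_r=Q^p .
\end{equation}
It satisfies (a)--(c), and it will satisfy (d) after shrinking.

\medskip
\emph{The assertion (a).}
The scheme $Y_g\times\Aff^1$ is smooth of relative dimension $r$ over
$\Aff^1_U$. A $p$-th power has zero differential, so the relative
differentials of the equations (\ref{Equations}) are
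$g^pds_1,\dots,g^pds_{r-1},ds_r$. They form a basis by (\ref{Basis}).
Hence $\sigma$ is \'etale by the Jacobian criterion. The functions
$s_i$, $a_i$ and $Q$ all vanish on $\Delta(U)\times\{0\}$, so this
section lies in $C$.

\medskip
\emph{The assertion (b).}
The scheme $W$ is cut out in $F\times\Aff^1$ by the polynomial
$Q^p-s_r$, which is monic in $t$. So $W$ is finite over $F$, and hence
over $U$.

\medskip
\emph{The assertion (c).}
The morphism $\sigma|_W$ is finite by (b) and unramified by (a). The
closed points of $W$ are the points lying over closed points of $F$.
By (\ref{Fibre}) there is exactly one point $w_z$ of $W$ over
$z\in F_u$. Its residue field is $k(z)[t]/(m_z)=L_z$, and $t$ takes
the value $\alpha_z$ there. The point $\sigma(w_z)\in\Aff^1_u$
therefore has the same residue field $k(u)(\alpha_z)=L_z$. For
different $z\in F_u$ the points $\sigma(w_z)$ have different degrees
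over $k(u)$, so they are different.

Since $\sigma|_W$ is unramified, its fibres are reduced. Hence its
fibre over any closed point $v\in\Aff^1_U$ is either empty or equal to
$\Spec k(v)$. By Nakayama's lemma the finite homomorphism
$\OO[t]\to\Gamma(W,\OO_W)$ is onto.

\medskip
\emph{The assertion (d).}
By (c), $W$ is a section of the \'etale morphism
$\sigma^{-1}(\sigma(W))\to\sigma(W)$. So it is an open subscheme of
$\sigma^{-1}(\sigma(W))$, and the set $\sigma^{-1}(\sigma(W))-W$ is
closed in $C$. Remove this set from $C$. This gives (d) and does not
change $W$. The closed points of $\Delta(U)\times\{0\}$ lie in $W$, so
the new $C$ still contains this section. The theorem is proved.
\qed

\section{A basic admissible pair}\label{SecBasic}

Let $G_X$ be a semi-simple $X$-group scheme and let $G=\can^*(G_X)$,
where $\can:U\to X$ is the canonical morphism. Let $f\in k[X]$ be a
non-zero function which vanishes at $x_1,\dots,x_n$.

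We need one standard fact about semi-simple group schemes
\cite[Exp.~XXIV, \S1, and Exp.~XXV, Thm.~1.1]{SGA3}. As $X$ is
connected, $G_X$ is \'etale locally isomorphic to $G_0\times X$ for a
split semi-simple $k$-group $G_0$, and $H=\Aut(G_0)$ is a smooth
affine algebraic $k$-group. Consequently
\[
T=\Isom_X(G_0\times X,\,G_X)
\]
is a principal $H$-bundle over $X$. It is a smooth affine $k$-scheme
of pure dimension $r=\dim X+\dim H$. Likewise
\[
Y=\Isom_{U\times X}(\pr_U^*G,\ \pr_X^*G_X)
\]
is, \'etale locally on $U\times X$, a product with $H$. So $Y$ is
affine and smooth over $U$ of pure relative dimension $r$. Let
$q_U:Y\to U$ and $q_X:Y\to X$ be the projections, and let
\[
\Phi:q_U^*(G)\to q_X^*(G_X)
\]
be the tautological isomorphism. The identity of $G$ defines a section
$\delta$ of $q_U$ with
\begin{equation}\label{Section}
q_X\circ\delta=\can,\qquad\delta^*(\Phi)=\id_G .
\end{equation}
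Let $Z\subset Y$ be the closed subscheme $\{q_X^*(f)=0\}$.

\begin{prop}\label{Basic}
There is a closed embedding of $U$-schemes $Y\subset\Aff^N_U$ under
which $\delta$ becomes the zero section $\Delta$ and $Z\subset Y$
becomes an admissible pair.
\end{prop}

\begin{proof}
The algebra $k[T]$ is a union of finite-dimensional representations of
$H$, and one of them contains a set of generators. Its dual $V$
receives an $H$-equivariant closed embedding $T\subset V$. Let
$D\subset T$ be the closed subscheme $\{f=0\}$, and let $\bar D$ be
its scheme-theoretic closure in the projective completion
$\Pro(k\oplus V)$ of $V$. Both are $H$-stable. Since $f\ne0$ and $D$
is dense in $\bar D$, we have
\begin{equation}\label{Dimensions}
\bar D\cap V=D,\qquad\dim D\le r-1,\qquad\dim(\bar D-D)\le r-2 .
\end{equation}

Twist all these schemes by the principal $H$-bundle $T_U=\can^*(T)$
over $U$. That is, apply the operation $M\mapsto(T_U\times M)/H$,
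where $H$ acts diagonally. The twist of $V$ is a vector bundle of rank
$N=\dim V$ over the semi-local scheme $U$, so we may identify it with
$\Aff^N_U$. The twist of $\Pro(k\oplus V)$ is then $\Pro^N_U$. By
descent, $H$-stable closed subschemes are twisted to closed
subschemes. The map $(\alpha,\beta)\mapsto\beta\circ\alpha^{-1}$ makes
$T_U\times T$ a principal $H$-bundle over $Y$. Hence the twist of $T$
is $Y$, and the twist of $D$ is $Z$. We obtain closed embeddings
$Z\subset Y\subset\Aff^N_U$. Let $\bar Z\subset\Pro^N_U$ be the twist
of $\bar D$.

Over an \'etale cover of $U$ which trivializes $T_U$, all these twists
become the constant families. So (\ref{Dimensions}) gives
\[
\bar Z\cap\Aff^N_U=Z,\qquad\dim Z_u\le r-1,\qquad
\dim(\bar Z-Z)_u\le r-2 .
\]
Each $\delta(u)$ lies in $Z$, because $f$ vanishes at $x_1,\dots,x_n$.
Finally, translation by $-\delta$ extends to an automorphism of
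$\Pro^N_U$ and moves $\delta$ to the zero section.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecMain}

The gluing we need is well known (compare \cite[Prop.~2.6]{CTO}). We
include the argument.

\begin{lem}\label{Glue}
Let $\sigma:C\to\Aff^1_U$ and $W\subset C$ be as in Theorem
\ref{Curve}. Every principal $G$-bundle $E$ over $C$ which is trivial
over $C-W$ is isomorphic to the pull-back of a principal $G$-bundle
over $\Aff^1_U$ which is trivial over $\Aff^1_U-\sigma(W)$.
\end{lem}

\begin{proof}
Put $S=\Aff^1_U-\sigma(W)$. Then $C'=C\sqcup S$ is an \'etale cover of
$\Aff^1_U$. Extend $E$ to $C'$ by the trivial bundle on $S$, and fix a
trivialization over $C'-W$. By (a), (c) and (d), the scheme
$C'\times_{\Aff^1_U}C'$ is the union of two open subschemes, the
diagonal and the preimage of $S$. Identify the two pull-backs of $E$
by the identity on the first, and by means of the fixed trivialization
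on the second. These identifications agree on the intersection. The
cocycle condition holds on the diagonal of the triple product and over
$S$, hence everywhere. The resulting descent datum is effective
because $G$ is affine, and the trivialization descends to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $\dim X=0$, then $\OO=K$, and we take the trivial bundle and $h=1$.
Let $\dim X>0$. After replacing $X$ by an affine open neighborhood of
$x_1,\dots,x_n$, we may assume that $G$ extends to a semi-simple
$X$-group scheme $G_X$ and that $\mathcal G$ extends to a principal
$G_X$-bundle $\mathcal G_X$. The latter is trivial over $X_f$ for some
non-zero $f\in k[X]$. Multiplying $f$ by a non-zero function, we make
it vanish at $x_1,\dots,x_n$.

Let $Z\subset Y$ be the admissible pair of Proposition \ref{Basic}.
The isomorphism $\Phi$ turns $q_X^*(\mathcal G_X)$ into a principal
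$G$-bundle $E$ over $Y$. It is trivial over $Y-Z$, and
$\Delta^*(E)\cong\mathcal G$ by (\ref{Section}).

Take $C$, $W$ and $\sigma$ from Theorem \ref{Curve}. The pull-back
$E_C$ of $E$ to $C$ is trivial over $C-W$. By Lemma \ref{Glue} there
is a principal $G$-bundle $\mathcal G_t$ over $\Aff^1_U$ which is
trivial outside $\sigma(W)$ and satisfies
$\sigma^*(\mathcal G_t)\cong E_C$. Since $W$ is finite over $U$, some
monic polynomial $h\in\OO[t]$ vanishes on $\sigma(W)$. This gives (i).
The composite of the section $(\Delta,0):U\to C$ with $\sigma$ is the
zero section of $\Aff^1_U$. Therefore
\[
\mathcal G_t|_{t=0}\cong(\Delta,0)^*(E_C)=\Delta^*(E)\cong\mathcal G,
\]
which is (ii).
\end{proof}

\begin{rem}
The later version \cite[Thm.~1.1]{Pan2} of the theorem also asks that
$h(1)$ be a unit. Over a finite field the same curve gives this. No
$\alpha_z$ equals $1$, so $t-1$ is invertible on $W$. Hence some
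$b\in\OO[t]$ with $b(1)=1$ vanishes on $\sigma(W)$, and one may
replace $h$ by $(t-1)^jh+b$ for any $j>\deg b$.
\end{rem}

\end{document}
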